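\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}

\begin{document}

\title{Damped solitons of the Fokas--Lenells equation: Perturbation theory up to the algebraic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a perturbation theory for linearly damped bright solitons of the Fokas--Lenells equation. It covers the whole soliton family, including the algebraic soliton, for which the existing theory breaks down. For exponentially localized solitons we prove that, on the damping time scale, the solution follows a dressed soliton. The error is bounded by the initial error plus a term exponentially small in the inverse damping rate $1/\Gamma$. The soliton slows down, contrary to an earlier report that its velocity is constant. Near the algebraic limit the deceleration makes the soliton radiate by tunneling. Matched asymptotic expansions give the emission rate with its prefactor, the threshold of the adiabatic regime, and the final state. The algebraic soliton radiates an energy proportional to $[\Gamma\ln(1/\Gamma)]^{1/4}$ and becomes an exponential soliton whose wave number grows by the inverse of this factor. Thus weaker damping produces stronger compression.
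\end{abstract}

\maketitle

\section{Introduction}

A weakly damped soliton usually keeps its shape, changes its parameters slowly and sheds a little radiation. Perturbation theory based on the inverse scattering transform (IST) describes these effects for many integrable equations \cite{KN,KaMa,KiMa}. Its known failures, such as the shelf behind a Korteweg--de Vries soliton \cite{KN}, come from singularities of the scattering data on the continuous spectrum. An algebraic soliton is an extreme case, because its eigenvalue is embedded in that spectrum.

We study this situation for the equation
\begin{equation}\label{main}
u_{xt}-u+i|u|^2u_x=-\Gamma u_x .
\end{equation}
For $\Gamma=0$ it was introduced by Davydova and Lashkin \cite{DL,DFL} for short ion-cyclotron waves, with $u$ the envelope of the potential. Fokas and Lenells \cite{F,LF} showed that it is integrable, and global solutions are constructed in Ref.~\cite{LCF}. The constant $\Gamma>0$ models Landau damping. The opposite sign of the nonlinearity is obtained by complex conjugation.

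Lashkin \cite{L} derived evolution equations for the scattering data under a perturbation and applied them to Eq.~(\ref{main}). He obtained adiabatic equations for one soliton, and the radiation to first order in $\Gamma$ for $\Gamma t\ll1$. He concluded that the soliton velocity is constant. For the algebraic soliton he observed that the adiabatic approximation fails and suggested that a shelf appears, but left its evolution open.

The same adiabatic equations occur for the modified nonlinear Schr\"odinger (NLS) equation \cite{CL}. Exact Fokas--Lenells solitons with loss are known when the loss is tied to variable dispersion and nonlinearity \cite{TRNL}. Perturbations of the initial data of algebraic solitons have been studied through the splitting of the embedded eigenvalue \cite{PG,KPR} and, for the derivative NLS equation, through orbital stability \cite{SWY}. Compression by weak dissipation has been reported for solitons of that equation on a nonzero background \cite{SLPS}. We know of no result on the fate of a damped algebraic soliton of Eq.~(\ref{main}).

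Our purpose is to follow every bright soliton over times of order $1/\Gamma$. The solitons are labeled by a wave number $\kappa>0$ and an angle $0<\gamma\le\pi$, where $\gamma=\pi$ is the algebraic soliton. Their speed is $1/\kappa^2$. For $g=\Gamma\kappa_0\ll1$ we find that, after an initial stage short compared with $1/\Gamma$,
\begin{equation}\label{law}
\gamma=\gamma_e\,e^{-2\Gamma t},\qquad
\kappa=\kappa_0\,\frac{\gamma_e}{\sin\gamma_e}\,\frac{\sin\gamma}{\gamma}.
\end{equation}
The effective initial angle is given, to leading order, by
\begin{equation}\label{max}
\pi-\gamma_e\simeq\max\left\{\pi-\gamma_0,\ \left(\frac{3\pi}{8}\,g\ln\frac1g\right)^{1/4}\right\}.
\end{equation}

For fixed $\gamma_0<\pi$ this is a theorem, which we prove with error bounds. For $\gamma_0$ near or equal to $\pi$ it is derived by matched asymptotic expansions, without rigorous bounds. When $\pi-\gamma_0\lesssim g^{1/4}$ the derivation also uses one matching assumption, stated in Sec.~\ref{sec:alg}.

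Section~\ref{sec:int} collects the exact balance equations. Section~\ref{sec:ad} contains the theorem and its proof, and Sec.~\ref{sec:near} treats the algebraic limit. Conclusions are drawn in Sec.~\ref{sec:con}. The Appendix deals with the initial value problem.

A star denotes complex conjugation, and $\langle f,h\rangle=\mathrm{Re}\int fh^*dx$. Primes on functionals denote variational derivatives in this product. The norm $\|\cdot\|$ is that of the Sobolev space $H^1$, and $c,C$ are positive constants independent of $\Gamma$ and $t$.

\section{Solitons and integrals of motion}\label{sec:int}

For $\Gamma=0$ the solitons are $u=e^{i\omega t}\varphi(x+vt)$, where
\begin{gather}
\varphi=\sqrt{\frac2\kappa}\,\frac{\sin\gamma\,\exp(-i\kappa x\cos\gamma)}{\cosh(\kappa x\sin\gamma+i\gamma/2)},\label{sol}\\
v=1/\kappa^2,\qquad \omega=2\cos\gamma/\kappa .\nonumber
\end{gather}
The eigenvalue of the Lax operator is $\lambda_1^2=(\kappa/2)e^{i\gamma}$, so that $\kappa=2\Delta^2$ in the notation of Ref.~\cite{L}. As $\gamma\to\pi$ we obtain the algebraic soliton
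\begin{equation}\label{alg}
\varphi=\sqrt{\frac2\kappa}\,\frac{e^{i\kappa x}}{1/2+i\kappa x}.
\end{equation}
The scaling $u\to s^{-1/2}u(sx,t/s)$ sends $\kappa$ to $s\kappa$ and $\Gamma$ to $\Gamma/s$. Hence $\Gamma\kappa$ is the dimensionless damping rate.

We use the energy $E$, the momentum $P$ and two further functionals,
\begin{gather*}
E=\int|u_x|^2dx,\qquad P=\langle iu_x,u\rangle,\\
M=\int|u|^2dx,\qquad N=\tfrac12\langle i|u|^2u_x,u\rangle .
\end{gather*}
Their variational derivatives are $E'=-2u_{xx}$, $P'=2iu_x$, $M'=2u$ and $N'=2i|u|^2u_x$. With $u=e^{-\tau}w$ and $\tau=\Gamma t$, Eq.~(\ref{main}) becomes
\begin{equation}\label{ham}
2w_{xt}=H'(w),\qquad H=M-e^{-2\tau}N .
\end{equation}
The quantities $E(w)$ and $P(w)$ are conserved, and
\begin{equation}\label{dH}
\frac{d}{dt}H(w)=\Gamma G(w),\qquad G=2e^{-2\tau}N
\end{equation}
(see the Appendix). For the original field, therefore,
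\begin{equation}\label{bal}
E=E_0e^{-2\Gamma t},\qquad P=P_0e^{-2\Gamma t}.
\end{equation}

For a field with one eigenvalue, the trace formulas \cite{L} read
\begin{equation}\label{trace}
E=4\gamma+\int\mathcal E(k)\,dk,\quad
P=\frac{4\sin\gamma}{\kappa}+\int\frac{\mathcal E(k)}{k}\,dk .
\end{equation}
Here $\mathcal E(k)\ge0$ is the spectral energy density of the radiation $e^{-ikx}$. If there is no radiation, Eqs.~(\ref{bal}) and (\ref{trace}) give
\begin{equation}\label{ad}
\gamma=\gamma_0e^{-2\tau},\qquad
\kappa=\kappa_0\,\frac{\gamma_0}{\sin\gamma_0}\,\frac{\sin\gamma}{\gamma}.
\end{equation}
These functions solve the adiabatic equations of Ref.~\cite{L},
\begin{equation}\label{ode}
\dot\gamma=-2\Gamma\gamma,\qquad \dot\kappa=2\Gamma\kappa(1-\gamma\cot\gamma).
\end{equation}
Since $\gamma\cot\gamma<1$, the wave number $\kappa$ strictly increases. The constant velocity reported in Ref.~\cite{L} is due to a slip in integrating Eq.~(\ref{ode}).

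At $\gamma_0=\pi$, Eq.~(\ref{ad}) is singular. The algebraic soliton has $P=0$, and this persists for all $t$, whereas every soliton with $\gamma<\pi$ has $P>0$. The final wave number is thus fixed by the momentum given to radiation.

\section{Adiabatic evolution of exponential solitons}\label{sec:ad}

Let $W^{(0)}(x,\tau)=e^{\tau}\varphi(x)$, with the parameters (\ref{ad}). This profile has $E=E_0=4\gamma_0$ and $P=P_0=4\sin\gamma_0/\kappa_0$ for all $\tau$. It is a critical point of
\[
S=H-\omega P+vE .
\]

\textbf{Theorem.} \emph{Fix $0<\gamma_0<\pi$, $\kappa_0>0$ and $\tau_0>0$. For all small $\Gamma$ there is a profile $W(x,\tau)$, $0\le\tau\le\tau_0$, with $\|W-W^{(0)}\|\le C\Gamma$ and the following property. Suppose that $u(\cdot,0)\in H^1$ has energy $E_0$ and momentum $P_0$, and that $d=\|u(\cdot,0)-W(\cdot,0)\|\le c$. Then the solution of Eq.~(\ref{main}) exists for $0\le\Gamma t\le\tau_0$, and}
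\begin{gather}
u=e^{-\Gamma t+i\theta(t)}\,(W+\eta)\big|_{x+y(t)},\nonumber\\
\|\eta\|\le C\big(d+e^{-c/\Gamma}\big),\quad
|\dot y-\kappa^{-2}|\le C(d+\Gamma).\label{thm}
\end{gather}

For data near a soliton, the conditions on $E$ and $P$ merely define $\gamma_0$ and $\kappa_0$. An exact soliton has $d\le C\Gamma$, so it obeys Eq.~(\ref{ad}) with error $O(\Gamma)$. The first-order radiation of Ref.~\cite{L} is an initial transient, which is absent for the dressed profile $W$.

The proof combines the energy method for solitary waves \cite{GSS,GW}, used in adiabatic problems in Refs.~\cite{AS,Z}, with Neishtadt's optimal truncation \cite{Ne,GL}.

\subsection{Second variation}

Let $L=S''(W^{(0)})$. By rescaling the amplitude it suffices to take $\tau=0$. For $u=Re^{i\vartheta}$,
\begin{multline*}
S=\int\Big\{vR_x^2+R^2-\frac{R^2(\omega+R^2/2)^2}{4v}\\
+vR^2\Big[\vartheta_x+\frac{\omega+R^2/2}{2v}\Big]^2\Big\}dx .
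\end{multline*}
The soliton has no zeros, and the square bracket vanishes on it. For $\eta=e^{i\vartheta}(\alpha+iR\beta)$ with real $\alpha,\beta$ we get
\[
\tfrac12\langle L\eta,\eta\rangle=\int\Big[\alpha\mathcal L\alpha+vR^2\Big(\beta_x+\frac{R\alpha}{2v}\Big)^2\Big]dx .
\]
The Schr\"odinger operator $\mathcal L$ comes from the first three terms of $S$. It annihilates $R_x$, which has exactly one zero. Hence $\mathcal L$ has one negative eigenvalue, and $L$ has at most one negative direction.

If $L\eta=0$, variation of $\beta$ shows that $R^2(\beta_x+R\alpha/2v)$ is constant. It decays, so it is zero, and then $\mathcal L\alpha=0$. The kernel of $L$ is therefore spanned by
\[
k_1=iW^{(0)},\qquad k_2=W^{(0)}_x .
\]

Next, $L\varphi_\omega=P'$ and $L\varphi_v=-E'$. On solitons, $E=4\arccos(\omega/2\sqrt v)$ and $P=2D$, where $D=\sqrt{4v-\omega^2}$. The matrix of $L$ on $\varphi_\omega,\varphi_v$ is
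\begin{equation}\label{gram}
\frac2D\begin{pmatrix}-\omega&2\\2&-\omega/v\end{pmatrix},
\end{equation}
with determinant $-4/v<0$. This plane contains the negative direction. On its $L$-orthogonal complement, defined by $\langle P',\eta\rangle=\langle E',\eta\rangle=0$, the form is nonnegative and vanishes only on the kernel.

Put $h_j=\partial_x^2k_j$. The matrix $\langle h_i,k_j\rangle=-\langle\partial_xk_i,\partial_xk_j\rangle$ is invertible. As a form on $H^1$, $L$ is a compact perturbation of the operator with symbol $2(1-\omega k+vk^2)\ge c(1+k^2)$. It follows that
\begin{equation}\label{coer}
\langle L\eta,\eta\rangle\ge c\|\eta\|^2\quad\text{if }\ \eta\perp P',E',h_1,h_2 ,
\end{equation}
uniformly for $0\le\tau\le\tau_0$.

\subsection{Dressed soliton}

The ansatz $w=e^{i\theta}W(x+y,\tau)$, with $\dot\theta=\omega$ and $\dot y=v$, reduces Eq.~(\ref{ham}) to $S'(W)=2\Gamma W_{x\tau}$. We solve this by iteration. For small $F\in H^1$ consider the system
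\begin{gather}
S'(W)=F+\mu_1h_1+\mu_2h_2,\label{sys}\\
E(W)=E_0,\quad P(W)=P_0,\quad\langle W-W^{(0)},h_j\rangle=0\nonumber
\end{gather}
for $W\in H^3$ and four numbers $\omega,v,\mu_1,\mu_2$.

Its linearization at $W^{(0)}$ is Fredholm of index zero. In the homogeneous linearized problem, pairing with $k_j$ gives $\mu_j=0$. The nondegeneracy of the matrix (\ref{gram}) then shows that the variations of $\omega$ and $v$ vanish, and the last conditions remove the kernel. The linearization is thus invertible.

The system is polynomial in its unknowns and analytic in $\tau$. We let the real and imaginary parts of $W$ take complex values. The implicit function theorem gives a solution $\mathcal W[F]$ that is Lipschitz in $F$ and analytic in $F$ and $\tau$. Here $\tau$ ranges over a complex $\rho$-neighborhood of $[0,\tau_0]$, with $\rho$ independent of $\Gamma$.

Define $W^{(n+1)}=\mathcal W[2\Gamma W^{(n)}_{x\tau}]$. Let $e_n$ be the supremum of the $H^3$ norm of $W^{(n)}-W^{(n-1)}$ over the $(\rho-ns)$-neighborhood, where $s$ is a step to be chosen. Cauchy's estimate gives
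\[
e_1\le C\Gamma,\qquad e_{n+1}\le(C_1\Gamma/s)\,e_n .
\]
With $s=2C_1\Gamma$ we obtain $e_n\le C\Gamma2^{-n}$, and the argument of $\mathcal W$ remains $O(\Gamma)$. We stop at the integer part $n$ of $\rho/2s$ and set $W=W^{(n)}$. Then $W-W^{(0)}$ and its $\tau$-derivatives are $O(\Gamma)$ on $[0,\tau_0]$, as are the corrections to $\omega$ and $v$. Moreover,
\begin{equation}\label{W}
S'(W)=2\Gamma W_{x\tau}+r,
\end{equation}
where $r=\mu_1h_1+\mu_2h_2+O(2^{-n})$.

Pair Eq.~(\ref{W}) with $iW$ and with $W_x$. The left side gives zero by the symmetries of $S$. The term $W_{x\tau}$ gives zero because $P(W)$ and $E(W)$ do not depend on $\tau$. Hence $\mu_j=O(2^{-n})$. These identities also hold for complex $\tau$, so
\[
\|r\|+\|r_\tau\|\le C\varrho,\qquad \varrho=e^{-c/\Gamma}.
\]

\subsection{Estimate of the remainder}

Write $w=e^{i\theta}U(x+y,t)$ with $U=W+\eta$. While $\eta$ is small, the conditions $\langle\eta,h_j\rangle=0$ determine $\theta$ and $y$, and initially $\|\eta\|\le Cd$. Put $\omega_1=\dot\theta-\omega$ and $v_1=\dot y-v$. Equations (\ref{ham}) and (\ref{W}) give, in $H^{-1}$,
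\begin{equation}\label{eta}
2\eta_{xt}=S'(U)-S'(W)+r-\omega_1P'(U)+v_1E'(U).
\end{equation}
Pair this with $\partial_xk_j$ and use $\langle\eta,h_j\rangle=0$. The result is a linear system for $\omega_1,v_1$ whose matrix is close to $2\langle\partial_xk_i,\partial_xk_j\rangle$. Therefore
\begin{equation}\label{mod}
|\omega_1|+|v_1|\le C(\|\eta\|+\varrho).
\end{equation}
Since $U$ and $W$ have the same $E$ and $P$,
\begin{equation}\label{quad}
\langle P'(W),\eta\rangle=-P(\eta),\quad\langle E'(W),\eta\rangle=-E(\eta).
\end{equation}

Introduce the functional
\[
\Lambda=H(U)-H(W)-2\Gamma\langle W_{x\tau},\eta\rangle .
\]
We may replace $H$ by $S$ here. By Eq.~(\ref{W}),
\[
\Lambda=\tfrac12\langle S''(W)\eta,\eta\rangle+\langle r,\eta\rangle+O(\|\eta\|^3).
\]
For small $\Gamma$ and $\eta$, Eqs.~(\ref{coer}) and (\ref{quad}) yield
\begin{equation}\label{two}
c\|\eta\|^2-C\varrho^2\le\Lambda\le C(\|\eta\|^2+\varrho^2).
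\end{equation}

We now differentiate $\Lambda$. By Eq.~(\ref{dH}), $dH(U)/dt=\Gamma G(U)$. By Eq.~(\ref{W}), $dH(W)/dt=\Gamma G(W)+\Gamma\langle r,W_\tau\rangle$. The last term of $\Lambda$ contributes
\[
-2\Gamma^2\langle W_{x\tau\tau},\eta\rangle+\Gamma\langle W_\tau,2\eta_{xt}\rangle .
\]
After Eq.~(\ref{eta}) is inserted, the terms $\langle r,W_\tau\rangle$ cancel. The terms with $\omega_1$ and $v_1$ are quadratic, because $W_\tau$ is orthogonal to $P'(W)$ and $E'(W)$. This leaves
\begin{multline*}
\dot\Lambda=\Gamma\langle G'(W)+S''(W)W_\tau-2\Gamma W_{x\tau\tau},\eta\rangle\\
+\Gamma\,O(\|\eta\|^2+\varrho^2).
\end{multline*}
The $\tau$-derivative of Eq.~(\ref{W}) shows that the function paired with $\eta$ equals $\omega_\tau P'(W)-v_\tau E'(W)+r_\tau$. By Eq.~(\ref{quad}) this term is quadratic as well. Thus
\[
|\dot\Lambda|\le C\Gamma(\|\eta\|^2+\varrho^2).
\]

Gronwall's inequality and Eq.~(\ref{two}) give $\|\eta\|\le C(d+\varrho)$ for $\Gamma t\le\tau_0$. In particular $\eta$ stays small, and the local solution of the Appendix extends over the whole interval. The bound on $\dot y$ follows from Eq.~(\ref{mod}). This proves the theorem.

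\section{Damping near the algebraic limit}\label{sec:near}

The compression factor $\gamma_0/\sin\gamma_0$ in Eq.~(\ref{ad}) is unbounded as $\gamma_0\to\pi$, but the constants in the theorem are not uniform in this limit. We now find by asymptotic methods what limits the compression. We choose units with $\kappa_0=1$, so that $\Gamma=g$, and put
\[
\epsilon=\pi-\gamma\ll1,\qquad\delta=\kappa-1 .
\]

\subsection{Envelope equation and point force}

For small $\epsilon$ the soliton has a core of unit width, given by Eq.~(\ref{alg}), and tails of width $1/\epsilon$. The substitution $u=A(\xi,t)e^{i(x-t)}$, $\xi=x+t$, turns Eq.~(\ref{main}) into
\begin{multline}\label{env}
iA_t+A_{\xi\xi}-|A|^2A\\
=-A_{\xi t}-i|A|^2A_\xi-\Gamma(iA+A_\xi).
\end{multline}
In the tails $A\sim\epsilon$, $\partial_\xi\sim\epsilon$ and $\partial_t\sim\epsilon^2$. For $\Gamma\lesssim\epsilon^4$ the right side is smaller than the left by a factor $\epsilon$. The tails thus obey the \emph{defocusing} NLS equation.

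On this scale the core is a pole, $A\simeq\sqrt2e^{i\vartheta(t)}/[\xi-Y(t)]$. Up to a time-dependent phase, the soliton (\ref{sol}) becomes
\begin{equation}\label{pole}
A=\frac{\sqrt2\,\epsilon\,e^{i\delta\xi}}{\sinh\epsilon(\xi-Y)},\qquad\dot Y=2\delta .
\end{equation}

The leading densities of $E$ and of $P+E$ are $|A|^2$ and $j=\mathrm{Im}(A^*A_\xi)$. The core has $E=4\pi$ and $P=0$ for any $\kappa$. Matching gives
\begin{equation}\label{fp}
E=4\pi+\mathrm{f.p.}\!\int|A|^2d\xi,\quad P+E=4\pi+\mathrm{f.p.}\!\int j\,d\xi ,
\end{equation}
where f.p. is the Hadamard finite part at the pole. For Eq.~(\ref{pole}) the two integrals equal $-4\epsilon$ and $-4\epsilon\delta$, in agreement with Eq.~(\ref{trace}). The deformation of the core is slaved to its frequency and velocity, as in the exact family, so it adds nothing to Eq.~(\ref{fp}) at this order.

By Eq.~(\ref{bal}), both integrals decrease at the rate $8\pi\Gamma$. Their natural rates of change are $\epsilon^3$ and $\epsilon^4$. When $\Gamma\sim\epsilon^4$, the loss of $E$ is therefore negligible on the time scale $\epsilon^{-2}$, but the second balance is not:
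\begin{equation}\label{force}
\frac{d}{dt}\,\mathrm{f.p.}\!\int j\,d\xi=-8\pi\Gamma .
\end{equation}
Damping acts as a constant force applied at the pole of an object with negative mass $-4\epsilon$. The scaling
\begin{equation}\label{scale}
A,\epsilon,\delta\sim\Gamma^{1/4},\qquad\xi\sim\Gamma^{-1/4},\qquad t\sim\Gamma^{-1/2}
\end{equation}
removes $\Gamma$ from this envelope problem.

\subsection{Emission of radiation}

Let $\epsilon^4\gg\Gamma$, and consider an instant at which $\kappa\simeq1$. We pass to the frame of the pole by setting $z=\xi-Y$, $\dot Y=2\delta$ and
\[
A=b(z)\exp\Big[i\delta z+i\!\int(\delta^2+\epsilon^2)\,dt\Big].
\]
A quasistationary envelope satisfies
\begin{equation}\label{stark}
b''=(\epsilon^2+fz)\,b+|b|^2b,\qquad f=\dot\delta ,
\end{equation}
with $b\simeq\sqrt2/z$ at the pole.

At leading order in $f/\epsilon^3$ we have $b=\sqrt2\epsilon/\sinh\epsilon z$, and all corrections in powers of $f$ are real. The problem is invariant under $(z,f,b)\to(-z,-f,-b)$. Hence the mass has no first-order correction and equals $-4\epsilon[1+O(f^2/\epsilon^6)]$. Equation (\ref{force}) then gives
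\begin{equation}\label{acc}
f=\frac{2\pi\Gamma}{\epsilon}\big[1+O(f^2/\epsilon^6)\big].
\end{equation}
The absence of a first-order term allows us to find the prefactor below, as well as the exponent.

For $z>0$ the tail decays. For $z<0$ it reaches a turning point at $z=-\epsilon^2/f$ and becomes a running wave, as in the ionization of an atom by a static field \cite{LL}. For $-z\gg1/\epsilon$ the cubic term is negligible, and the outgoing solution is
\[
b=K\,[\mathrm{Bi}(s)+i\mathrm{Ai}(s)],\qquad s=f^{-2/3}(\epsilon^2+fz).
\]
In the overlap region $1/\epsilon\ll-z\ll(\epsilon/f)^{1/2}$ it must match $|b|=2\sqrt2\,\epsilon e^{\epsilon z}$. Using $\mathrm{Bi}(s)\simeq\pi^{-1/2}s^{-1/4}\exp(2s^{3/2}/3)$, we find
\[
|K|^2=8\pi\epsilon^3f^{-1/3}e^{-X},\qquad X=\frac{4\epsilon^3}{3f}.
\]
The Wronskian of the Airy functions is $1/\pi$. The energy flux away from the soliton is therefore
\[
Q=-2\,\mathrm{Im}(b^*b')=\frac{2|K|^2f^{1/3}}{\pi}=16\epsilon^3e^{-X}.
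\]
We restore an arbitrary $\kappa$ by the scaling symmetry and obtain the emission power
\begin{equation}\label{Q}
Q=\frac{16\epsilon^3}{\kappa}\,e^{-X},\qquad X=\frac{2\epsilon^4}{3\pi\Gamma\kappa}.
\end{equation}
At the turning point the waves are at rest relative to the soliton, so they leave with $k=-\kappa(t)$.

Since $f/\epsilon^3\sim1/X$, the relative error of Eq.~(\ref{Q}) from the expansion in $f$ is $O(1/X)$. The right side of Eq.~(\ref{env}) changes the exponent by $O(\epsilon X)$. The tail forms in a time $\epsilon/f$, during which $X$ changes by $O(\epsilon X+X^2e^{-X})$. All these errors are small for $1\ll X\lesssim\ln(1/\Gamma)$, which is the range where emission matters.

The power $Q$ is beyond all orders in $\Gamma$ and is invisible in the first-order theory of Ref.~\cite{L}. The initial transient has relative amplitude $1/X$, carries an energy $O(\epsilon/X^2)$, and shifts $X$ only by $O(1/X)$.

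\subsection{Evolution of the soliton parameters}

With emission included, Eqs.~(\ref{bal}) and (\ref{trace}) give
\[
4\dot\gamma=-8\Gamma\gamma-Q,\qquad
\frac{d}{dt}\frac{4\sin\gamma}{\kappa}=-\frac{8\Gamma\sin\gamma}{\kappa}+\frac Q\kappa .
\]
For small $\epsilon$ these reduce to the closed system
\begin{equation}\label{red}
\dot\epsilon=2\pi\Gamma+\frac{4\epsilon^3}{\kappa}e^{-X},\qquad
\dot\kappa=\frac{2\pi\Gamma\kappa}{\epsilon}.
\end{equation}
Emission increases $\epsilon$ and thereby shuts itself off.

To solve Eq.~(\ref{red}), put
\[
\ell=\ln\kappa,\qquad q=\epsilon/\kappa,\qquad I=\frac{2q^4}{3\pi\Gamma}.
\]
Then $X=Ie^{3\ell}$, and
\begin{equation}\label{I}
\frac{dI}{d\ell}=\frac{12I^2}{q}\exp\big(2\ell-Ie^{3\ell}\big).
\end{equation}
The quantities $q$ and $I$, which would be constant without emission, grow from $\epsilon_0$ and $X_0$ to limits $\epsilon_e$ and $X_e\gg1$.

The right side of Eq.~(\ref{I}) is cut off at $\ell\sim1/X_e$. A value of $I$ far below $X_e$ is reached already at $\ell\lesssim qe^I/(12I^2)$, which is exponentially earlier. We may therefore set $I=X_e$ in the slowly varying factors, with relative error $O(1/X_e)$:
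\[
\frac{de^I}{d\ell}=\frac{12X_e^2}{\epsilon_e}\,e^{-3X_e\ell}.
\]
Integration gives
\begin{equation}\label{Isol}
e^I=e^{X_0}+\frac{4X_e}{\epsilon_e}\big(1-e^{-3X_e\ell}\big).
\end{equation}
Letting $\ell$ grow and restoring $\kappa_0$, we arrive at
\begin{equation}\label{cross}
e^{X_e}=e^{X_0}+\frac{4X_e}{\epsilon_e},\qquad
X_{0,e}=\frac{2\epsilon_{0,e}^4}{3\pi g},
\end{equation}
where the largest root $X_e$ is meant.

Emission ends at $\Gamma t\sim\epsilon_e/X_e\ll1$. The radiation runs ahead of the slowing soliton and has energy $4(\epsilon_e-\epsilon_0)e^{-2\Gamma t}$, concentrated near $k=-\kappa_0$. By Eqs.~(\ref{bal}) and (\ref{trace}), the soliton is left with energy $4(\pi-\epsilon_e)e^{-2\Gamma t}$ and momentum $(4\epsilon_e/\kappa_0)e^{-2\Gamma t}$. From then on it evolves adiabatically. This is Eq.~(\ref{law}) with $\gamma_e=\pi-\epsilon_e$.

If the first term on the right of Eq.~(\ref{cross}) dominates, then $\epsilon_e\simeq\epsilon_0$. If the second dominates, the initial angle is forgotten, and
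\begin{equation}\label{univ}
X_e=\frac14\ln\frac{512X_e^3}{3\pi g},\qquad
\epsilon_e=\Big(\frac{3\pi g}{2}X_e\Big)^{1/4}.
\end{equation}
To leading order $X_e\simeq\frac14\ln(1/g)$, which gives Eq.~(\ref{max}). The adiabatic law (\ref{ad}) thus holds above the threshold
\begin{equation}\label{thr}
(\pi-\gamma_0)^4\simeq\frac{3\pi}{8}\,g\ln\frac1g
\end{equation}
and fails below it. The leading logarithm is approached slowly, so Eqs.~(\ref{cross}) and (\ref{univ}) are the more accurate forms.

\subsection{Algebraic soliton}\label{sec:alg}

\subsubsection{initial stage}

For $\epsilon_0=0$, Eq.~(\ref{red}) does not apply at first, but the early evolution can be found from the scattering data. We again set $\kappa_0=1$. The one-soliton scattering coefficient is \cite{L}
\[
a(\lambda)=\frac{1-\lambda^2\zeta}{1-\lambda^2\zeta^*},\qquad\zeta=\frac{2}{\kappa}e^{-i\gamma}.
\]
The radiative contribution to $a$ is quadratic in the reflection coefficient. To first order in $\Gamma$, therefore, $a$ changes only through $\zeta$.

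As $\epsilon\to0$ we have $\zeta\simeq-2-2i\epsilon$, while Eq.~(\ref{ode}) gives $\mathrm{Re}\,\dot\zeta\simeq4\pi\Gamma/\epsilon$ and $\mathrm{Im}\,\dot\zeta\to0$. Although $\dot\zeta$ diverges, $\partial_ta$ has a finite limit at fixed $\lambda$, and
\[
a(\lambda,t)\simeq1+\frac{16\pi i\,\Gamma t\,\lambda^4}{(1+2\lambda^2)^2}.
\]
As a check, $a(\infty,t)$ agrees to first order with the exact value $e^{-iE/2}$. The zero of $a$ in the upper half-plane is $\lambda^2\simeq-\frac12[1+(1-i)\sqrt{2\pi\Gamma t}]$. Hence
\begin{equation}\label{sqrt}
\epsilon\simeq\delta\simeq\sqrt{2\pi\Gamma t},\qquad t\ll\Gamma^{-1/2}.
\end{equation}
The embedded eigenvalue leaves the real axis at once, by a square-root splitting of the type studied in Refs.~\cite{PG,KPR}.

At $t\sim\Gamma^{-1/2}$, Eq.~(\ref{sqrt}) reaches the scale (\ref{scale}), where $X\sim1$. We have not solved the envelope problem in this layer. \emph{We assume that the waves emitted there disperse and separate from the pole}, so that the regime of Eq.~(\ref{red}) sets in for $t\gg\Gamma^{-1/2}$. This is natural, because the defocusing NLS equation has no regular decaying solitons and the pole is accelerated away from these waves.

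No other property of the layer is needed. It contains no small parameter, so it can only replace $e^{X_0}$ in Eq.~(\ref{cross}) by a number of order unity. This is negligible compared with $4X_e/\epsilon_e$. The same argument covers all $\epsilon_0\lesssim\Gamma^{1/4}$.

\subsubsection{final state and radiation}

The algebraic soliton therefore evolves according to Eqs.~(\ref{law}) and (\ref{univ}). For $\Gamma t$ of order unity,
\begin{equation}\label{final}
\gamma\simeq\pi e^{-2\Gamma t},\qquad
\frac{\kappa}{\kappa_0}\simeq\left[\frac{8\pi^3}{3g\ln(1/g)}\right]^{1/4}\frac{\sin\gamma}{\gamma}.
\end{equation}
Its speed drops by a factor of order $[g\ln(1/g)]^{-1/2}$.

The peak intensity of the electric field in a soliton is $\max|u_x|^2=8\kappa\sin^2(\gamma/2)$. By Eq.~(\ref{final}) it is largest near $\gamma=1.8$, where it exceeds its initial value by a factor close to $1/\epsilon_e$. Weak damping thus amplifies the peak field before it destroys the soliton.

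The emitted spectrum is $\mathcal E=Q/\dot\kappa\simeq12Xe^{-X}/\kappa_0$, evaluated when $\kappa=|k|$. From Eq.~(\ref{Isol}), with $e^{X_0}$ neglected and the later damping included, we obtain
\begin{equation}\label{spec}
\mathcal E(k)=\frac{3\epsilon_e}{\kappa_0}\,
\frac{e^{-2\Gamma t}}{\exp[3X_e(|k|/\kappa_0-1)]-1}
\end{equation}
for $k<-\kappa_0$ and $|k|/\kappa_0-1\sim1/X_e$. The growth of $\mathcal E$ toward $k=-\kappa_0$ is cut off at $|k|/\kappa_0-1\sim g^{1/4}$ by the initial stage. In place of the shelf suggested in Ref.~\cite{L}, there is a spreading wave train ahead of the soliton. Its negative momentum balances the positive momentum of the compressed soliton.

\section{Conclusions}\label{sec:con}

We have described the damping of bright Fokas--Lenells solitons over the whole range $0<\gamma_0\le\pi$ and for times of order $1/\Gamma$. For fixed $\gamma_0<\pi$ we proved the adiabatic law (\ref{ad}), according to which the soliton decelerates. We also proved that a dressed soliton radiates at most an exponentially small amount.

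Near the algebraic limit, damping reduces to a point force on a pole of the defocusing NLS equation. This gives the tunneling power (\ref{Q}), the threshold (\ref{thr}) and the crossover formula (\ref{cross}). The algebraic soliton is compressed according to Eq.~(\ref{final}), by a factor that diverges as the damping tends to zero. These results are asymptotic derivations, and those for $\pi-\gamma_0\lesssim g^{1/4}$ rest on the assumption of Sec.~\ref{sec:alg}. A rigorous proof of them remains open.

\appendix

\section{Local solutions and balance equations}

Let $0\le t\le t_0\le1$, and consider $w_{xt}=w+F$ with $w(\cdot,0)=w_0$. We use the norm
\[
\|w\|_{Z}=\sup_t\|w\|+\sup_x\|w_t\|_{L^2_t}.
\]

For $F=0$ the Fourier solution preserves the $H^1$ norm. Plancherel's theorem in the variable $1/k$ gives $\int_{-\infty}^\infty|w_t|^2dt=\int|w_0|^2dx$ for every $x$.

For $w_0=0$ the Laplace transform of $w_t$ is
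\[
-\int_x^\infty e^{(x-x')/s}\,\tilde F(x',s)\,dx' .
\]
Taking $\mathrm{Re}\,s=1$ shows that $\sup_x\|w_t\|_{L^2_t}\le C\|F\|_{L^1_xL^2_t}$. In both cases $\|w_t(x,\cdot)\|_{L^2(0,t_0)}\to0$ as $|x|\to\infty$, by density and by dominated convergence respectively.

We next integrate the identities
\begin{align*}
(|w_x|^2)_t-(|w|^2)_x&=2\,\mathrm{Re}(w_x^*F),\\
(|w|^2)_t-(|w_t|^2)_x&=-2\,\mathrm{Re}(w_t^*F),
\end{align*}
first for smooth compactly supported $F$. By density, the solution is continuous in $H^1$ and
\[
\|w\|_Z\le C\big(\|w_0\|+\|F\|_{L^1_tL^2_x}+\|F\|_{L^1_xL^2_t}\big).
\]

For Eq.~(\ref{ham}), $F=-ie^{-2\Gamma t}|w|^2w_x$. The inequality
\[
\sup_t|w|^2\le|w_0|^2+2\|w\|_{L^2_t}\|w_t\|_{L^2_t}
\]
gives $\int\sup_t|w|^4dx\le C\|w\|_Z^4$. By H\"older's inequality, both norms of $F$ are at most $Ct_0^{1/2}\|w\|_Z^3$, and the same trilinear bound holds for differences. The contraction principle gives a unique solution in this class, on an interval that depends only on $\|w_0\|$.

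Pairing Eq.~(\ref{ham}) with $w_x$ and with $iw$ shows that $E(w)$ and $P(w)$ are conserved. Multiplying it by $w_t^*$ and taking the real part gives
\begin{multline*}
(|w|^2)_t+\tfrac12e^{-2\Gamma t}\big[|w|^2\mathrm{Im}(w^*w_x)\big]_t\\
=\big[|w_t|^2+\tfrac12e^{-2\Gamma t}|w|^2\mathrm{Im}(w^*w_t)\big]_x .
\end{multline*}
The time integral of the flux vanishes as $|x|\to\infty$. Hence $\dot M=e^{-2\Gamma t}\dot N$, which is Eq.~(\ref{dH}).

\end{document}
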